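\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\nul}{null}

\begin{document}

\title[The least rank of the homology of an invariant set]{The least rank of the homology of an invariant set in a three-dimensional isolating block}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ be an isolating block for a flow in $\mathbb{R}^3$, or in any orientable $3$--manifold, and let $K$ be its maximal invariant subset. For blocks in $\mathbb{R}^3$ with a connected boundary, S\'anchez-Gabites determined when the entry and exit sets of $N$ force $\check{H}^1(K) \neq 0$. We determine the least possible rank of $\check{H}^1(K)$, with no assumption on the boundary. The bound is read off from a characteristic submanifold, holds for continuous flows, and is attained by smooth ones. We show that it is computable, as is the whole set of possible Betti numbers of $K$, and that computing it is NP-hard even for handlebodies.
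\end{abstract}

\maketitle

\section{Introduction}

Suppose that a continuous flow in $\mathbb{R}^3$ is observed only along the boundary of a compact $3$--manifold $N$. Assume that $N$ is an isolating block. Then $\partial N$ consists of a surface $P$ where the flow enters, which we paint white, and a surface $Q$ where it exits, which we paint gray. They meet along curves of exterior tangency, called $t$--curves. What does this colouring say about the largest invariant set $K \subseteq N$?

Homological answers go back to Conley and Easton (\cite{CE}, \cite{Easton}; see also \cite{GW}). The sharpest one we know of in dimension three is due to S\'anchez-Gabites \cite{SG}. Call a properly embedded disk a \emph{cutting disk} if its boundary meets the $t$--curves exactly twice, transversally. He proves that if $\partial N$ is connected and $\check{H}^1(K)=0$, then $N$ is a handlebody which can be cut into a ball along cutting disks. He also proves that every such colouring is compatible with $K$ being a point, and that the condition is decidable for handlebodies. Thus his criterion tells whether the colouring of a block without cavities forces $b_1(K) \geq 1$. Here $b_k$ is the dimension of the $k$th \v{C}ech cohomology over a field, which we fix once and for all.

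In this paper we find the best possible lower bound for $b_1(K)$. Cavities are allowed, and the phase space may be any orientable $3$--manifold without boundary. We always take $N$ to be connected, since its components can be treated separately.
\medskip

The bound is defined in two steps. First, cut $N$ along spheres (capping them with balls), along disks with a monochrome boundary, and along cutting disks, until every piece is a ball or contains only trivial surfaces of these kinds. The result is a coloured manifold $M$, usually disconnected, which we call a \emph{reduction} of $N$.

Second, look for products in $M$. A \emph{window} is an embedded $F \times [0,1]$, with $F$ a compact connected surface, which meets the boundary exactly in a white lid $F \times \{0\}$ and a gray lid $F \times \{1\}$. It is \emph{annular} if its base $F$ is an annulus. The theory of Jaco--Shalen and Johannson provides a canonical finite family of disjoint windows in $M$ whose bases have noncyclic fundamental groups. We call them the \emph{principal windows}; see Section \ref{sec:prelim}. Write $M - \W$ for the result of removing a family $\W$ of disjoint windows, and set
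\[
\beta(N) := \min_{\W}\ b_1(M - \W),
\]
where $\W$ consists of some of the principal windows and at most $b_2(N)$ annular ones. In $\mathbb{R}^3$ the number $b_2(N)$ is just the number of cavities of $N$.

\begin{theorem} \label{thm:main1}
If $N$ is an isolating block for a continuous flow and $K$ is its maximal invariant subset, then $b_1(K) \geq \beta(N)$.
\end{theorem}

\begin{example}
Paint the lower half of the boundary of a cube white and the upper half gray. Drill $g$ knotted tunnels from bottom to top, separated from each other by vertical walls, and paint the first half of each tunnel white and the second half gray. The resulting block $N$ has $H_*(N,Q)=0$, so its homological Conley index vanishes. It is not a handlebody, so \cite{SG} gives $b_1(K) \geq 1$. The walls are cutting disks, and they reduce $N$ to $g$ knot exteriors. These have no principal windows because their white regions are annuli. Hence $b_1(K) \geq g$.
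\end{example}

If only one colour appears then $K$ has the cohomology of $N$, and there is nothing more to say. In all other cases Theorem \ref{thm:main1} is optimal. We say that a flow \emph{realizes} a coloured manifold $N$ if $N$ is an isolating block with the given colouring.

\begin{theorem} \label{thm:main2}
Let $N$ be a tame coloured manifold in phase space on which both colours appear. For every integer $k \geq \beta(N)$ there is a flow realizing $N$ for which $K$ is a connected polyhedron of rest points with $b_1(K)=k$ and $b_2(K)=0$. The flow can be taken $C^{\infty}$ if $N$ and its $t$--curves are smooth.
\end{theorem}

In particular, for these $N$ the number $\beta(N)$ does not depend on the chosen reduction.

Without cavities the bound has a simple combinatorial form. Let $G$ be $M$ with all its principal windows removed. Form the bipartite graph $\Gamma$ with a vertex for each component of $G$, a vertex for each principal window, and an edge for each annulus along which they meet. Let $\nu$ be the largest number of principal windows with planar bases which, together with the components of $G$, span a forest in $\Gamma$.

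\begin{theorem} \label{thm:main3}
If $b_2(N)=0$, for instance if $N \subseteq \mathbb{R}^3$ has a connected boundary, then $\beta(N) = b_1(G) - \nu$.
\end{theorem}

One might have expected cutting disks alone to give the answer, as they do in \cite{SG}. They do not: Example \ref{ex:page} exhibits handlebodies of arbitrarily large genus which have no nontrivial cutting disks and yet have $\beta=1$.

The case $\beta=0$ removes the hypothesis on $\partial N$ from the criterion of \cite{SG}:

\begin{corollary} \label{cor:zero}
For a tame coloured manifold $N \subseteq \mathbb{R}^3$ on which both colours appear, the following are equivalent:
\begin{itemize}
\item[(a)] Some flow realizes $N$ with $\check{H}^1(K)=0$.
\item[(b)] Some flow realizes $N$ with $K$ a single rest point.
\item[(c)] Each component of $M$ is a ball, a $3$--sphere, or a product $S \times [0,1]$ with $S$ a closed surface, one side white and the other gray.
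\end{itemize}
\end{corollary}

\begin{example}
Let $F$ be a planar surface with $n \geq 3$ boundary circles and embed $N = F \times \mathbb{S}^1$ in $\mathbb{R}^3$. Paint one boundary torus gray and the rest white. Then $M=N$, there are no principal windows, and $b_1(N)=n$. Removing $n-1$ annular windows leaves a solid torus, while Corollary \ref{cor:zero} excludes $\beta(N)=0$. Thus $\beta(N)=1$, and annular windows cannot be left out of the definition of $\beta$.
\end{example}

Our last two results concern computation. Coloured manifolds are given by triangulations in which $P$ and $Q$ are subcomplexes.

\begin{theorem} \label{thm:main4}
There is an algorithm that computes $\beta(N)$. More generally, there is an algorithm which, given $N$ and integers $k_0 \geq 1$ and $k_1,k_2 \geq 0$, decides whether some flow realizes $N$ with $b_i(K)=k_i$ for $i=0,1,2$.
\end{theorem}

The set of these triples is described explicitly in Proposition \ref{prop:triples}. The optimization involved in $\nu$ reflects a real difficulty:

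\begin{theorem} \label{thm:main5}
It is NP-hard to decide, given a coloured handlebody $N$ and an integer $k$, whether $\beta(N) \leq k$.
\end{theorem}

Several of our tools are borrowed. The use of the flow to generate surfaces which carry the kernel of $\check{H}^1(N) \to \check{H}^1(K)$, and the construction of flows from coloured decompositions, come from \cite{SG} and \cite{SGknot}. Coloured manifolds are essentially Gabai's sutured manifolds \cite{Gabai}. In that language cutting disks are product disks and $G$ is a version of the guts. Baker and Manjarrez-Guti\'errez \cite{BM} proved that a different quantity, the handle number, can be computed on the guts, and they studied product regions that cannot be reached by product disks. For $b_1(K)$ the guts alone do not suffice, as the term $\nu$ shows.

Section \ref{sec:prelim} collects definitions and the facts we need about $3$--manifolds. Theorems \ref{thm:main1}, \ref{thm:main2}, \ref{thm:main3} and \ref{thm:main4} are proved, in this order, in Sections \ref{sec:proof1} to \ref{sec:proof4}. Section \ref{sec:books} discusses a family of examples and deduces Theorem \ref{thm:main5}.

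\section{Preliminary definitions} \label{sec:prelim}

\subsection{} All $3$--manifolds are orientable and all submanifolds are tame, so we may treat them as piecewise linear or smooth (\cite{Moise}). This includes the surfaces generated by the flow below, which come with product neighbourhoods. From now on $H^*$ is \v{C}ech cohomology and $H_*$ is singular homology, both over our field. For a family of vectors, $\rk$ is the dimension of its span and $\nul$ is the dimension of the space of linear relations among its members.

A \emph{coloured manifold} is a compact $3$--manifold $X$ whose boundary is the union of two compact surfaces $P$ and $Q$ with $P \cap Q = \partial P = \partial Q =: \tau$. We use the letters $P,Q,\tau$ for whichever manifold is under discussion. As in \cite{SG}, an \emph{isolating block} is a tame coloured manifold $N$ in phase space such that trajectories pass from the complement of $N$ into $\Int N$ at points of $\Int P$, do the opposite at points of $\Int Q$, and lie outside $N$ just before and just after reaching a point of $\tau$. The times that a point of $N$ needs to leave $N$, forwards and backwards, are then continuous functions with values in $[0,+\infty]$.

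For the purposes of Section \ref{sec:proof4} we also allow the paint to be erased from some boundary components that carry no $t$--curves. These then belong to neither $P$ nor $Q$. The statements in the Introduction refer to fully painted manifolds.

\subsection{} A \emph{spanning path} in a coloured manifold $X$ is a path from $P$ to $Q$. Homotopies of spanning paths are always through spanning paths. Notice that the constant paths at points of $\tau$ are spanning. A \emph{spanning annulus} is a properly embedded annulus with one boundary circle in $\Int P$ and the other in $\Int Q$. All the spanning arcs inside it are homotopic.

The lids of a window $W = F \times [0,1]$ are required to miss $\tau$. \emph{Removing} $W$ means deleting $\Int F \times [0,1]$ and painting $\partial F \times [0,\frac12]$ white and $\partial F \times [\frac12,1]$ gray. When $F$ is a disk we speak of \emph{drilling a tunnel}. Let $V(W) \subseteq H_2(X,\partial X)$ be the image of $H_2(W, F \times \{0,1\}) \cong H_1(F)$, and let $a(W) \in H_1(X,\partial X)$ be the class of an arc $\{x\} \times [0,1]$.

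If $Z \subseteq X$ is closed and $O = X \setminus Z$, Lefschetz duality turns the cohomology sequence of $(X,Z)$ into an exact sequence
\begin{multline} \label{eq:sequence}
H_2(O,\partial O) \to H_2(X,\partial X) \to H^1(Z) \to H_1(O,\partial O) \\ \to H_1(X,\partial X) \to H^2(Z) \to H_0(O,\partial O),
\end{multline}
where $\partial O = O \cap \partial X$. For a family $\W$ of disjoint windows, with $a(\W) := (a(W))_{W \in \W}$, this gives
\begin{equation} \label{eq:windows}
\begin{split}
b_1(X-\W) &= \codim \sum_{W \in \W} V(W) + \nul a(\W), \\
b_2(X-\W) &= b_2(X) - \rk a(\W).
\end{split}
\end{equation}
In particular, a tunnel with $a(W) \neq 0$ preserves $b_1$ and lowers $b_2$ by one, while a tunnel with $a(W)=0$ raises $b_1$ by one and preserves $b_2$.

\subsection{} \label{subsec:reduction} A \emph{simple surface} is a sphere in $\Int X$, a cutting disk, or a properly embedded disk with boundary in $\Int P$ or $\Int Q$. A sphere is \emph{trivial} if it bounds a ball. A simple disk is trivial if its boundary bounds a disk in $\partial X$ whose intersection with $\tau$ is empty or a single arc.

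Cutting along a simple surface leaves two copies of it, the \emph{scars}. We cap spherical scars with balls. The scars of a cutting disk are painted half white and half gray, and the other scars take the colour of their boundary. A coloured manifold is \emph{reduced} if each of its components is a ball or contains only trivial simple surfaces. In either case every simple surface is zero in $H_2(X,\partial X)$.

Any $N$ can be cut into a reduced manifold. By Kneser's theorem finitely many spheres make it irreducible, and it stays so when cut along disks. Now cut along a nontrivial simple disk $D$ in a component which is not a ball. If $\partial D$ is essential in the boundary, the sum of the squares of the genera of the boundary components drops. Otherwise $D$ cuts off a ball, and the number of $t$--curves on components other than balls drops. So the process ends. Each new surface can be isotoped off the earlier scars and capping balls, so the result $M$ is obtained by cutting $N$ along a family $\Delta$ of disjoint simple surfaces. This is what we mean by a reduction.

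We write $N^{\circ}$ for $N$ minus a thin open neighbourhood of $\Delta$. It is a subset of both $N$ and $M$. Two maps relate the homology of these manifolds. The first is
\[
\rho : H_2(N,\partial N) \cong H^1(N) \longrightarrow H^1(N^{\circ}) \cong H^1(M) \cong H_2(M,\partial M).
\]
It is surjective because $H^2(N,N^{\circ}) \cong H^1(\Delta)=0$, and it takes the class of a surface disjoint from $\Delta$ to the class of the same surface in $M$. The second is
\[
\iota : H_1(M,\partial M) \cong H_1(N^{\circ}, N^{\circ} \cap \partial N) \longrightarrow H_1(N,\partial N),
\]
induced by inclusions. It is injective. Indeed, a nonzero class has nonzero intersection number with some $2$--cycle of $M$, and this cycle can be pushed into $N^{\circ}$. In particular $b_2(M) \leq b_2(N)$.

\subsection{} \label{subsec:paths} Let $M_0$ be a component of the reduced manifold $M$ which has a boundary and is not a ball. It is irreducible with infinite fundamental group, so it is aspherical and $\pi_1(M_0)$ is torsion free. In Johannson's terminology, the triviality of the simple disks says that the components of $P$ and $Q$ form a useful boundary pattern. His version of the loop theorem (\cite[Proposition 2.1]{Johannson}) then gives:
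\begin{itemize}
\item[(L)] The components of $P$ and $Q$ are $\pi_1$--injective in $M_0$. A loop formed by a path in $P$ and a path in $Q$ which is contractible in $M_0$ is contractible in $\partial M_0$.
\end{itemize}

Let $\Omega$ be the space of spanning paths of $M_0$. It fibres over $P \times Q$, and the components of the fibre are weakly contractible. Hence each component of $\Omega$ is aspherical. By (L), evaluation at the initial point embeds its fundamental group in that of a component of $P$, and so in $\pi_1(M_0)$. A spanning annulus defines a loop in $\Omega$, whose free homotopy class determines the class of the annulus in $H_2(M,\partial M)$.

\begin{lemma} \label{lem:nonzero}
Let $A$ be a spanning annulus in $M$ with $[A] \neq 0$ in $H_2(M,\partial M)$. Then $A$ is $\pi_1$--injective and its spanning arcs are not homotopic to a constant path.
\end{lemma}
\begin{proof}
The component $M_0$ containing $A$ is not a ball. If $A$ were not $\pi_1$--injective, its loop in $\Omega$ would be contractible and $[A]$ would vanish. If its spanning arcs were homotopic to a constant, the loop could be based at a constant path. Then $[A]$ would be represented by a singular disk bounded by a white path and a gray path. By (L) this class comes from $\pi_2(M_0)=0$.
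\end{proof}

\subsection{} \label{subsec:char} Let $T \subseteq \partial M_0$ be $P \cup Q$ minus a thin open neighbourhood of $\tau$. It is incompressible, so $(M_0,T)$ has a characteristic pair $(\Sigma,\Phi) \subseteq (M_0,T)$, unique up to isotopy (\cite{JS}, \cite{Johannson}). Here $\Phi = \Sigma \cap \partial M_0$, and the frontier of $\Sigma$ is $\pi_1$--injective. Each component of $\Sigma$ is either an interval bundle meeting $\Phi$ in its lids or a Seifert manifold meeting $\Phi$ in fibred annuli and tori. We use two properties:
\begin{itemize}
\item[(C1)] Let $F$ be a compact connected orientable surface with $\pi_1(F) \neq 1$. A $\pi_1$--injective map $(F \times [0,1], F \times \{0,1\}) \to (M_0,T)$ which is not homotopic into $T$ is homotopic into $(\Sigma,\Phi)$, homotopies being of maps of pairs (\cite[Chapter V, p. 138]{JS}).
\item[(C2)] A finite family of disjoint, $\pi_1$--injective, properly embedded annuli in $(M_0,T)$, none of them homotopic into $T$, is isotopic into $(\Sigma,\Phi)$ (\cite[\S 10]{Johannson}).
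\end{itemize}
A product with one white lid and one gray lid is never homotopic into $T$, since the components of $T$ are monochrome.

The \emph{principal windows} of $M$ are those components of the manifolds $\Sigma$ which are windows with a noncyclic fundamental group. A component $\mathbb{T}^2 \times [0,1]$ with one white and one gray side is counted as a principal window and not as a Seifert component. Any other component that meets both colours is regarded as a Seifert manifold.

Disjoint $\pi_1$--injective spanning annuli in a Seifert component can be isotoped to be \emph{vertical}, that is, unions of regular fibres. Indeed, each is boundary parallel, vertical or horizontal up to isotopy (\cite[Chapter VI]{Jaco}). In the first case its boundary lies in two different fibred annuli of one torus, so it can be made vertical too. A horizontal annulus meets every boundary torus in curves which are not fibres. The component would then be an annulus bundle over the circle bounded by a white torus and a gray torus, which is the excluded $\mathbb{T}^2 \times [0,1]$.

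A \emph{standard family} consists of some principal windows together with thin neighbourhoods of at most $b_2(N)$ disjoint vertical spanning annuli in the Seifert components. Standard families are among those allowed in the definition of $\beta(N)$.

\section{Proof of Theorem \ref{thm:main1}} \label{sec:proof1}

The trajectories that cross $N$ fill an open set whose components look like windows, except that they need not be compact and may be knotted, compressible and tangled with $\Delta$. We first express $b_1(K)$ in terms of them. Then we replace them with a standard family in $M$ without increasing that expression.

\subsection{} Let $N^+$ and $N^-$ be the compact sets of points whose forward, respectively backward, semiorbit stays in $N$. The inclusions $K \subseteq N^{\pm}$ induce isomorphisms in cohomology. Indeed, the sets obtained by flowing $N^+$ for times $0,1,2,\ldots$ decrease to $K$, each inclusion among them is a homotopy equivalence, and \v{C}ech cohomology is continuous; likewise for $N^-$. Since $N^+ \cap N^- = K$, the Mayer--Vietoris sequence shows that $Z := N^+ \cup N^-$ has the cohomology of $K$.

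Put $O := N \setminus Z$ and $U := O \cap P$. The set $U$ is open in $P$ and contains $\tau$. Following each point of $U$ until it exits, with time rescaled to $[0,1]$, identifies $O$ with $U \times [0,1]$ with each segment over $\tau$ collapsed to a point. As $\tau$ is collared in $U$, we obtain
\[
H_{k+1}(O,\partial O) \cong H_k(U,\tau), \qquad H_0(O,\partial O)=0.
\]
Under this isomorphism a properly embedded arc in $U$ corresponds to the cutting disk that it sweeps out. A simple closed curve in $U \setminus \tau$ corresponds to a spanning annulus.

We may assume that $b_1(K)$ is finite. By \eqref{eq:sequence}, $U$ then has only finitely many components $U_1,\ldots,U_c$ disjoint from $\tau$. Let $U_0$ be the union of the others. Let $E_j \subseteq H_2(N,\partial N)$ be the image of $H_1(U_j,U_j \cap \tau)$, and for $j \geq 1$ let $a_j \in H_1(N,\partial N)$ be the class of a trajectory starting in $U_j$. Then \eqref{eq:sequence} gives
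\begin{equation} \label{eq:flow}
\begin{split}
b_1(K) &= \codim (E_0 + \ldots + E_c) + \nul(a_1,\ldots,a_c), \\
b_2(K) &= b_2(N) - \rk(a_1,\ldots,a_c).
\end{split}
\end{equation}
For $j \geq 1$ the space $E_j$ is spanned by the annuli swept out by simple closed curves in $U_j$. The space $E_0$ is spanned by cutting disks, because a closed curve in $U_0$ can be joined to $\tau$ with a band and so turned into an arc, as in \cite[Section 3]{SG}.

In the rest of this section the paint may have been erased, before choosing $M$, from components of $\partial N$ that miss $O$. This makes no difference to the arguments.

\subsection{} The next two lemmas transfer annuli and homotopies from $N$ to $M$.

\begin{lemma} \label{lem:surgery}
{\rm (i)} Every simple surface $S \subseteq N$ has $\rho[S]=0$.

{\rm (ii)} Let $A_1,\ldots,A_k$ be disjoint spanning annuli in $N$ with all $\rho[A_i] \neq 0$. Then there are disjoint spanning annuli $A'_i \subseteq N^{\circ}$ such that $[A'_i] = \rho[A_i]$ in $H_2(M,\partial M)$ and the spanning arcs of $A'_i$ and $A_i$ are homotopic in $N$.
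\end{lemma}
\begin{proof}
Put the surfaces in general position with respect to $\Delta$, with no intersection points on $\tau$. We lower the number of intersection curves by surgery. If there is a circle of intersection, we use an innermost disk in $\Delta$. Otherwise we use an outermost half-disk in a disk $D$ of $\Delta$. Let $b$ be the arc in which the half-disk meets $\partial D$. There are at least two outermost half-disks and $\partial D$ crosses $\tau$ at most twice, so we can choose $b$ to cross $\tau$ at most once. Surgery preserves the total class in $H_2(N,\partial N)$.

(i) Each surgery turns a simple surface $S$ into two simple surfaces. This is clear for circles and when $b$ misses $\tau$. If $b$ crosses $\tau$, its endpoints have different colours. Then $S$ is a cutting disk, and each of the two arcs into which these endpoints divide $\partial S$ crosses $\tau$ once, so we get two cutting disks. In the end $[S]$ is a sum of classes of simple surfaces disjoint from $\Delta$. These vanish in $H_2(M,\partial M)$ because $M$ is reduced.

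(ii) Surgery along an essential circle of $A_i$ would turn it into two disks with monochrome boundaries. Surgery with $b$ crossing $\tau$ would be along a spanning arc of $A_i$, and would turn it into a cutting disk. By (i), both contradict $\rho[A_i] \neq 0$. So the surgery is along an inessential circle, or along an arc with both ends on the same boundary circle of $A_i$ and with $b$ missing $\tau$. It produces a spanning annulus together with a sphere or a disk with a monochrome boundary, which we discard. By (i) the image under $\rho$ is unchanged. Some spanning arc of $A_i$ avoids the discarded part and survives, and the annuli remain disjoint. We repeat this until they miss $\Delta$.
\end{proof}

\begin{lemma} \label{lem:tree}
Let $\alpha,\alpha'$ be spanning paths of $N$ which lie in $N^{\circ}$ and are homotopic in $N$. Then, in $M$, the path $\alpha$ is homotopic either to $\alpha'$ or to a constant path.
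\end{lemma}
\begin{proof}
Lift the homotopy to the universal cover $\tilde{N}$. We get lifts $\tilde{\alpha},\tilde{\alpha}'$ which start in the same component $\tilde{P}$ of the preimage of $P$ and end in the same component $\tilde{Q}$ of the preimage of $Q$. Let $X$ be the component of the preimage of $N^{\circ}$ that contains $\tilde{\alpha}$. Its frontier consists of lifted scars. Each is simply connected and separates $\tilde{N}$, so $X$ is simply connected.

A path in $\tilde{P}$ that leaves $X$ must return through the scar by which it left, and a scar meets the preimage of $P$ in a connected set. Hence $\tilde{P} \cap X$ is connected, and so is $\tilde{Q} \cap X$. Consequently any two paths in $X$ from $\tilde{P}$ to $\tilde{Q}$ project to spanning paths which are homotopic in $N^{\circ} \subseteq M$.

If $\tilde{\alpha}' \subseteq X$ we are done. If not, some scar in the frontier of $X$ separates $\tilde{\alpha}$ from $\tilde{\alpha}'$, and so meets both $\tilde{P}$ and $\tilde{Q}$. It must come from a cutting disk, with its white arc in $\tilde{P}$ and its gray arc in $\tilde{Q}$. A common endpoint of these arcs is a constant path in $X$ from $\tilde{P}$ to $\tilde{Q}$.
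\end{proof}

\subsection{} Theorem \ref{thm:main1} is contained in the following statement.

\begin{proposition} \label{prop:lower}
If $b_1(K)$ is finite, there is a standard family $\W$ of $\pi_1$--injective windows in $M$ such that $b_1(M-\W) \leq b_1(K)$. Moreover, for each $W \in \W$ the class $\iota\, a(W)$ is one of the $a_j$.
\end{proposition}
\begin{proof}
Put $V_j := \rho(E_j)$. By Lemma \ref{lem:surgery}.(i) we have $V_0=0$. To each $j$ with $V_j \neq 0$ we assign a window $W_j$ such that
\begin{equation} \label{eq:assign}
V_j \subseteq V(W_j) \quad \text{and} \quad \iota\, a(W_j) = a_j.
\end{equation}

{\it Case 1: $\dim V_j \geq 2$.} Choose simple closed curves in $U_j$ whose annuli map under $\rho$ to a basis of $V_j$. Apply Lemma \ref{lem:surgery}.(ii) to each annulus separately. We get spanning annuli in $N^{\circ}$, possibly crossing each other, whose classes form a basis of $V_j$. Since $U_j$ is connected, their spanning arcs are all homotopic in $N$. By Lemmas \ref{lem:nonzero} and \ref{lem:tree} they are homotopic in $M$. So the annuli lie in one component $M_0$ and define loops in one component $\Omega_0$ of its path space.

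Join these loops to a basepoint and let $H \subseteq \pi_1(\Omega_0)$ be the group they generate. It is not cyclic, because its image in $H_2(M,\partial M)$ spans $V_j$. It is a finitely generated subgroup of the group of an orientable surface, so $H \cong \pi_1(F)$ for a compact orientable surface $F$. As $\Omega_0$ is aspherical, the inclusion of $H$ is induced by a map $F \to \Omega_0$. This is a $\pi_1$--injective map $F \times [0,1] \to M_0$ with one white lid and one gray lid. After pushing the lids into $T$, (C1) deforms it into a component $\Sigma_0$ of $\Sigma$.

Suppose $\Sigma_0$ were a Seifert component. As $H$ is not cyclic, the lids would lie in two different boundary tori, whose groups would share a subgroup of rank two up to conjugacy. Two boundary circles of the base orbifold would then have conjugate nontrivial powers. This forces the base to be an annulus without cone points, and $\Sigma_0$ to be the excluded $\mathbb{T}^2 \times [0,1]$. So $\Sigma_0$ is a principal window, and $W_j := \Sigma_0$ satisfies \eqref{eq:assign}.
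\smallskip

{\it Case 2: $\dim V_j = 1$.} We treat all these indices at once. In each such $U_j$ choose a simple closed curve whose annulus $A_j$ has $\rho[A_j] \neq 0$. The $A_j$ are disjoint, because they are made of different trajectories. Lemma \ref{lem:surgery}.(ii) gives disjoint annuli $A'_j$ in $M$, which are $\pi_1$--injective by Lemma \ref{lem:nonzero}. By Subsection \ref{subsec:char} we can isotope them so that each lies in a principal window or is vertical in a Seifert component. In the first case let $W_j$ be that principal window. In the second let it be a thin neighbourhood of $A'_j$. Again \eqref{eq:assign} holds.
\smallskip

Any two of the $W_j$ are equal or disjoint. Let $\W$ be the family they form, without repetitions. By \eqref{eq:assign} and the surjectivity of $\rho$,
\[
\codim \sum_{W \in \W} V(W) \leq \codim \sum_j V_j \leq \codim \sum_j E_j.
\]
Also, $\iota$ maps $a(\W)$ to a subfamily of $(a_1,\ldots,a_c)$, so $\nul a(\W) \leq \nul(a_1,\ldots,a_c)$. Comparing \eqref{eq:windows} and \eqref{eq:flow} gives $b_1(M-\W) \leq b_1(K)$.

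Finally, suppose that the class $a(W)$ of an annular window lies in the span of the other members of $a(\W)$. Discarding $W$ lowers $\nul a(\W)$ by one and raises the codimension in \eqref{eq:windows} by at most one. We may therefore assume that the annular windows have independent classes. Then there are at most $b_2(M) \leq b_2(N)$ of them, and $\W$ is standard.
\end{proof}

\section{Proof of Theorem \ref{thm:main2}} \label{sec:proof2}

A \emph{core} of $N$ is a coloured manifold obtained from $N$ by finitely many moves, each being the removal of a window or a cut along a cutting disk. We first show that every core gives rise to a flow. Since $M$ is obtained by cutting along other surfaces as well, $M-\W$ need not be a core, and the second task is to find a core with the same $b_1$.

\subsection{} The following is a variant of the constructions in \cite[Section 4]{SG}. A \emph{spine} of a compact manifold $C$ is a polyhedron in $\Int C$ of which $C$ is a regular neighbourhood.

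\begin{proposition} \label{prop:realize}
Let $C$ be a nonempty core of a fully painted $N$, and let $K$ be a spine of $C$. Some flow realizes $N$ with a maximal invariant subset which is homeomorphic to $K$ and consists of rest points. It is $C^{\infty}$ if $N$ and $\tau$ are smooth.
\end{proposition}
\begin{proof}
By tameness, phase space has a smooth structure in which $N$ and $\tau$ are smooth, so we only consider that case. For a coloured manifold $X$, let $X^{\square}$ be $X$ with its $t$--curves thickened to annuli $\tau \times [0,1]$ running from $P$ to $Q$.

If $C$ arises from $N$ by one move, then $N^{\square}$ is obtained from $C^{\square}$ by gluing a product $F \times [0,1]$, with white and gray lids, along the annuli of $C^{\square}$. Here $F$ is a collar of $\partial P$ together with either the base of the window or a band along the white arc of the cutting disk. The components of $\partial F \times [0,1]$ not used in the gluing are the annuli of $N^{\square}$. The gluing maps can be isotoped to preserve the second coordinate, so by induction the same description holds for every core.

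Attach collars $P \times [-1,0]$ and $Q \times [1,2]$ to $N^{\square}$. Along the resulting annuli $\tau \times [-1,2]$ attach
\[
\tau \times \{(y,z) : (z+1)(z-2) \leq y \leq 0\}
\]
by its face $y=0$. Call the result $Y$. Every piece of $Y \setminus C^{\square}$ has a last coordinate $z$, and $\partial/\partial z$ is a vector field on this set. It enters $Y$ where $z<\frac12$, exits where $z > \frac12$, and is externally tangent to $\partial Y$ where $z=\frac12$. This remains true after rounding the corners of $\partial Y$, and with this colouring $Y$ is diffeomorphic to $N$. Every trajectory in $Y \setminus C^{\square}$ is a segment with at least one end on $\partial Y$.

A small regular neighbourhood of $C^{\square}$ is also one of $K$. So $Y \setminus C^{\square}$ is diffeomorphic to $Y \setminus K$ by a map which is the identity near $\partial Y$. Carry the vector field over to $Y \setminus K$, and multiply it by a positive function which decays so fast near $K$ that the extension by zero is $C^{\infty}$. Now $K$ consists of rest points and every other trajectory leaves $Y$. It only remains to identify $Y$ with $N$ and extend the field to phase space with compact support.
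\end{proof}

\subsection{} Call a family of disjoint surfaces \emph{nonseparating} if its complement is connected. In a connected manifold $C$ this means that their classes in $H_2(C,\partial C;\mathbb{Z}_2)$ are independent.

\begin{lemma} \label{lem:kill}
Let $C$ be a connected coloured manifold with $\tau \neq \emptyset$, and let $\Delta_0$ be a nonseparating family of $m$ simple surfaces in it. Suppose that each component of $\partial C$ which meets $\Delta_0$ carries a $t$--curve. Then $C$ has a connected core with $\tau \neq \emptyset$, $b_1 = b_1(C)-m$ and $b_2=b_2(C)$.
\end{lemma}
\begin{proof}
Let $m \geq 1$. We first arrange that $\Delta_0$ contains a cutting disk. If it contains disks but no cutting disk, there is an arc in $\partial C$ from $\partial \Delta_0$ to $\tau$ whose interior misses both. Pushing the corresponding disk along this arc and across $\tau$ makes it a cutting disk, as in \cite[Section 5]{SG}. If $\Delta_0$ contains only spheres, join one of them to a small trivial cutting disk by a tube that avoids the others. Neither operation changes homology classes, so the family is still nonseparating.

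Now cut along the cutting disk. This removes a $1$--handle, so $b_1$ drops by one and $b_2$ is unchanged. Each new boundary component contains a scar, and hence a $t$--curve. The remaining $m-1$ surfaces satisfy the hypotheses, and we conclude by induction.
\end{proof}

Let $\W$ be any family of disjoint windows in $M$. Each component of $\partial M$ comes from a single component of $\partial N$, and we say that the latter is \emph{touched} by $\W$ if the former contains a lid. Among the components of $\partial N$ which are not touched, let $p$ be the number of entirely white ones and $q$ the number of entirely gray ones. Set
\[
x(\W) := b_1(M-\W), \qquad y(\W) := b_2(N) - \rk a(\W) - \max\{p,q\}.
\]

\begin{proposition} \label{prop:core}
If both colours appear on $N$, then $N$ has a connected core with $\tau \neq \emptyset$, $b_1=x(\W)$ and $b_2 = y(\W)$.
\end{proposition}
\begin{proof}
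\fbox{Step 1} If a window has a closed base, delete an open disk from the base. This only adds a ball to $M-\W$. Now no component of $M$, $P$ or $Q$ is covered by the windows. A colour preserving isotopy can shrink the scars and capping balls and move them off the windows. Reversing it, we may assume that the windows lie in $N^{\circ}$, away from the scars. They are then windows of $N$.

Cutting $N-\W$ along $\Delta$ and capping gives $M-\W$. Choose a spanning forest in the dual graph of this decomposition, and let $\Delta_0$ consist of the $m$ surfaces corresponding to the edges outside the forest. The surfaces of $\Delta$ are simply connected, so $b_1(N-\W) = x(\W)+m$. Moreover, $\Delta_0$ does not separate any component of $N-\W$.
\medskip

\fbox{Step 2} If $N-\W$ is disconnected, some window $F \times [0,1]$ meets two of its components. Delete from $F$ a band joining two corresponding boundary circles. The base stays connected, and the two components become joined by a $1$--handle, which does not change $b_1$. Repeating this we get a connected core $C$ in which $\Delta_0$ is nonseparating, with $b_1(C) = x(\W)+m$. By \eqref{eq:windows} and the injectivity of $\iota$, we have $b_2(C) = b_2(N) - \rk a(\W)$.
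\medskip

\fbox{Step 3} The only painted components of $\partial C$ without $t$--curves are the $p+q$ untouched ones. Drill $\min\{p,q\}$ tunnels joining them in white--gray pairs. Then drill a tunnel from each remaining one to any point of the opposite colour. Since $C \setminus \Delta_0$ is connected, the tunnels can avoid $\Delta_0$, which stays nonseparating. Each of these $\max\{p,q\}$ tunnels joins two different boundary components, so it preserves $b_1$ and lowers $b_2$ by one. Now every painted boundary component carries a $t$--curve, and Lemma \ref{lem:kill} finishes the proof.
\end{proof}

\begin{lemma} \label{lem:adjust}
Let $C$ be connected and fully painted, with $\tau \neq \emptyset$. If $k_0 \geq 1$, $k_1 \geq b_1(C)$ and $0 \leq k_2 \leq b_2(C)$, then $C$ has a core with Betti numbers $k_0,k_1,k_2$.
\end{lemma}
\begin{proof}
Spanning arcs generate $H_1(C,\partial C)$, because a path with both ends of the same colour is homologous to a difference of two spanning paths. So while $b_2>0$ there is a tunnel with a nonzero class, and it lowers $b_2$ without changing $b_1$. A short tunnel under a $t$--curve has class zero, and it raises $b_1$ without changing $b_2$. Finally, a trivial cutting disk splits off a ball and changes only $b_0$.
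\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Choose $\W$ with $x(\W)=\beta(N)$. Proposition \ref{prop:core} and Lemma \ref{lem:adjust} give a core with Betti numbers $1,k,0$. Apply Proposition \ref{prop:realize} to it.
\end{proof}

The same argument works for any family of disjoint windows in $M$. Together with Proposition \ref{prop:lower} it shows that
\begin{equation} \label{eq:any}
\beta(N) = \min_{\W \text{ standard}} b_1(M-\W) = \min_{\W \text{ arbitrary}} b_1(M-\W).
\end{equation}
(If only one colour appears there are no windows, and this is trivial.)

\section{Proof of Theorem \ref{thm:main3} and Corollary \ref{cor:zero}} \label{sec:proof3}

\begin{proof}[Proof of Theorem \ref{thm:main3}]
Since $b_2(N)=0$, no annular windows are involved. For a set $J$ of principal windows, let $G_J$ be $G$ with the windows in $J$ glued back, so that $\beta(N) = \min_J b_1(G_J)$. Let $\Gamma_J \subseteq \Gamma$ be the subgraph spanned by $J$ and the components of $G$. Say that the base of $W$ has genus $g_W$ and $n_W$ boundary circles.

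We have $b_2(M)=0$, and so $b_2(G_J)=0$ by \eqref{eq:windows}. The number $b_3(G_J)$ does not depend on $J$. Comparing Euler characteristics,
\[
b_1(G_J) - b_1(G) = b_0(G_J) - b_0(G) + \sum_{W \in J} (2g_W+n_W-2).
\]
The graph $\Gamma_J$ has $\sum_{W \in J} n_W$ edges, $|J|+b_0(G)$ vertices and $b_0(G_J)$ components. Therefore
\[
b_1(G_J) = b_1(G) - |J| + b_1(\Gamma_J) + 2\sum_{W \in J} g_W.
\]
This expression does not increase if we delete from $J$ a window which has positive genus or lies on a cycle of $\Gamma_J$. So the minimum is attained when all the bases are planar and $\Gamma_J$ is a forest. For such $J$ the expression equals $b_1(G)-|J|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:zero}]
Clearly (b) implies (a).

Assume (a). Proposition \ref{prop:lower} gives a standard family $\W$ of $\pi_1$--injective windows with $b_1(M-\W)=0$. By duality the boundary of $M-\W$ consists of spheres, so it contains no annulus which is $\pi_1$--injective in $M$. Hence every window in $\W$ has a closed base and is a whole component of $M$. The other components of $M$ are irreducible and bounded by spheres, so they are balls or closed manifolds. A closed one embeds in $\mathbb{R}^3$ once its capping balls are deleted, so it is a $3$--sphere by Alexander's theorem. This is (c).

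Assume (c). Removing the product components shows that $\beta(N)=0$. By Proposition \ref{prop:core} and Lemma \ref{lem:adjust} there is a core $C \subseteq \mathbb{R}^3$ with Betti numbers $1,0,0$. Its boundary is a single sphere, so $C$ is a ball and has a point as a spine. Proposition \ref{prop:realize} gives (b).
\end{proof}

\section{Proof of Theorem \ref{thm:main4}} \label{sec:proof4}

\subsection{} We begin by describing all the possible Betti numbers of $K$. If $N$ has only one colour then the set $O$ of Section \ref{sec:proof1} is empty, and $H^*(K) \cong H^*(N)$. So assume that both colours appear. An \emph{erasure} of $N$ is obtained by erasing the paint from some boundary components without $t$--curves, possibly none, in such a way that both colours survive. For each erasure fix a reduction and its characteristic pair.

\begin{proposition} \label{prop:triples}
Let $k_0 \geq 1$ and $k_1,k_2 \geq 0$ be integers. Some flow realizes $N$ with $b_i(K)=k_i$ for $i=0,1,2$ if and only if one of the following holds:
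\begin{itemize}
\item[(i)] $k_i=b_i(N)$ for $i=0,1,2$.
\item[(ii)] $k_1 \geq x(\W)$ and $k_2 \leq y(\W)$ for some standard family $\W$ in the reduction of some erasure of $N$.
\end{itemize}
\end{proposition}
\begin{proof}
In case (i) apply Proposition \ref{prop:realize} with $C=N$. In case (ii) apply Proposition \ref{prop:core} to the erasure, restore the paint, and use Lemma \ref{lem:adjust} and Proposition \ref{prop:realize}.

Conversely, take a flow with these Betti numbers. If $O$ is empty then (i) holds. Otherwise erase the paint from all the components of $\partial N$ that miss $O$. This is an erasure, since $O$ contains $\tau$ and meets both colours. Proposition \ref{prop:lower} gives a standard family with $x(\W) \leq k_1$.

Consider the $p$ entirely white components of the boundary of the erasure that $\W$ does not touch. Take the boundary map $H_1(N,\partial N) \to H_0(\partial N)$ and keep only the $p$ corresponding coordinates. This map kills the classes $\iota\, a(W)$, which are among the $a_j$. On the other hand it is surjective on the span of the $a_j$, because each of these components contains some $U_j$ with $j \geq 1$. Hence $\rk(a_1,\ldots,a_c) \geq \rk a(\W)+p$. The same argument with exit points gives this inequality with $q$ in place of $p$. By \eqref{eq:flow}, $k_2 \leq y(\W)$.
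\end{proof}

\subsection{} By \eqref{eq:any} and Proposition \ref{prop:triples}, Theorem \ref{thm:main4} will follow once we can list the pairs $(x(\W),y(\W))$ for the standard families of each of the finitely many erasures.

\begin{proof}[Proof of Theorem \ref{thm:main4}]
We use the following known algorithms.
\begin{itemize}
\item[(1)] One can cut a compact orientable $3$--manifold along spheres into irreducible pieces, and recognize balls (\cite{JT}, \cite[Chapters 4 and 5]{Matveev}).
\item[(2)] One can decide whether a boundary pattern is useful, or essential; that is, whether every properly embedded disk meeting it at most three times is trivial (see \cite[Theorem 1.6]{Lackenby}, which even places this problem in NP and co-NP).
\item[(3)] One can construct the characteristic submanifold of a Haken manifold with a boundary pattern, together with its bundle and Seifert structures (\cite[Section 6.4]{Matveev}; see also \cite{JT}).
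\end{itemize}
As the pattern we take $\tau$ together with, on each unpainted boundary component, the dual graph of a barycentrically subdivided triangulation. Such a component then carries no boundary of a nontrivial disk in (2) or of an essential annulus in (3). Thus (2) decides whether an irreducible piece has a nontrivial simple disk. If it does, one is found by searching through subdivisions. So the process of Subsection \ref{subsec:reduction} is effective, and (3) gives the principal windows and the Seifert components.

There may be infinitely many isotopy classes of vertical annuli. However, $x(\W)$ and $y(\W)$ are unchanged by homeomorphisms of $M$ that fix $\partial M$. Let $B$ be the base of a Seifert component with small disks around its cone points deleted. A family of at most $b_2(N)$ vertical spanning annuli projects to a family of disjoint arcs in $B$. After an isotopy their endpoints lie in a finite subset of $\partial B$ chosen in advance.

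Up to homeomorphisms of $B$ fixing $\partial B$, such a family of arcs is determined by the surface obtained by cutting $B$ along it, with its sides labelled and oriented. By the classification of surfaces there are finitely many possibilities, and one lists them by listing the cut surfaces and gluing back. The circle bundle over $B$ has an orientable total space and $\partial B \neq \emptyset$, so it is the bundle associated with the orientation double cover of $B$. Hence a homeomorphism of $B$ fixing $\partial B$ lifts to a homeomorphism of the bundle fixing its boundary. This extends by the identity to all of $M$.

We thus obtain a finite list that contains every standard family up to isotopies and such homeomorphisms. For each family in the list, $x(\W)$ and $y(\W)$ are computed by linear algebra.
\end{proof}

\section{Handlebodies for which the bound is hard to compute} \label{sec:books}

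\subsection{} Our examples are coloured versions of books of $I$--bundles (\cite{CS}). A \emph{binding} is a solid torus with $4d$ parallel longitudinal $t$--curves, for some $d \geq 1$. A \emph{page} is a product $F \times [0,1]$ with one white and one gray lid, where $F$ is connected and orientable, $\partial F \neq \emptyset$ and $\chi(F)<0$. Glue each annulus of $\partial F \times [0,1]$ to a thin neighbourhood of a $t$--curve of a binding, respecting colours and orientability, so that exactly every fourth $t$--curve of each binding is used. We call the result a \emph{book}. Its pages are disjoint windows.

\begin{lemma} \label{lem:book}
A connected book $N$ is reduced. If $b_2(N)=0$, then $\beta(N)$ is the number of bindings minus the largest number of planar pages which, together with the bindings, span a forest in the gluing graph.
\end{lemma}
\begin{proof}
Pages and bindings are irreducible and are glued along $\pi_1$--injective annuli, so $N$ is irreducible and they are $\pi_1$--injective in it. The $t$--curves of $N$ come in parallel triples. The components of $P$ and $Q$ are the lids of the pages, enlarged by collars, and the two annuli inside each triple. All are $\pi_1$--injective, so disks with a monochrome boundary are trivial.

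Every $t$--curve bounds one of these annuli, so one of the two boundary arcs of a cutting disk lies in such an annulus. It cannot cross the annulus, because the other arc would then lie both in an enlarged lid and in the second annulus of the triple. So the arc can be pushed across $\tau$. This makes the boundary monochrome, and it follows that the cutting disk is trivial. Thus $N$ is reduced.

Lift a principal window $W$ to the universal cover of $N$. Its lids lie in a white and a gray region whose stabilizers have a noncyclic intersection. These regions are therefore enlarged lids of lifted pages. The stabilizers of two different lifted pages have a cyclic intersection, since it fixes an edge of the Bass--Serre tree. So the two regions belong to the same lifted page. By the description of $\Omega$ in Subsection \ref{subsec:paths}, $W$ is homotopic into a page $W'$, and $V(W) \subseteq V(W')$.

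If $b_2(N)=0$ all the classes $a(W)$ vanish. By \eqref{eq:windows}, replacing principal windows with the corresponding pages does not increase $b_1(N-\W)$. By \eqref{eq:any}, $\beta(N)$ is then the minimum over families of pages. The computation in the proof of Theorem \ref{thm:main3} applies to them unchanged, with $G$ the union of the bindings.
\end{proof}

\begin{example} \label{ex:page}
Take one binding and one page whose base $F$ has genus $h \geq 1$ and a connected boundary. The book is the handlebody $F \times [0,1]$, of genus $2h$, with three parallel $t$--curves along $\partial F$. By Lemma \ref{lem:book} it has no nontrivial cutting disks, and $\beta=1$.
\end{example}

\subsection{} The \emph{set packing} problem asks whether a given list of nonempty finite sets $S_1,\ldots,S_m$ contains $\ell$ pairwise disjoint ones. It is NP-complete (\cite{Karp}).

\begin{proof}[Proof of Theorem \ref{thm:main5}]
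Let $n$ be the cardinality of $\bigcup S_j$. Take a binding for each of these $n$ elements, a private binding for each $S_j$, and one central binding. For each $j$ take a planar page with $|S_j|+2$ boundary annuli. Glue it to the bindings of the elements of $S_j$, to its private binding and to the central one. The resulting book $N$ is connected and can be triangulated in polynomial time.

Gluing the private binding does not change the topological type of a page. A planar page is obtained from collars of its other boundary annuli by attaching $1$--handles. So $N$ is obtained from solid tori by attaching $1$--handles, and it is a handlebody.

All the pages meet the central binding, so a set of pages spans a forest exactly when the corresponding sets $S_j$ are pairwise disjoint. By Lemma \ref{lem:book}, there are $\ell$ pairwise disjoint sets in the list if and only if $\beta(N) \leq n+m+1-\ell$.
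\end{proof}

\end{document}
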